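# Coadjoint orbits of reductive type in every characteristic other than two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duflo, Khalgui and Torasso classified the coadjoint orbits of reductive type of algebraic Lie algebras over an algebraically closed field of characteristic zero. We prove their classification for every smooth affine group over a perfect field of characteristic different from 2, and strengthen it to a global slice theorem. We show that it fails in characteristic 2. In characteristic zero we also extend the classification to non-algebraic Lie algebras.

## 1. Introduction

Let $k$ be a perfect field of characteristic $p\ge0$. Points are $\bar k$-points unless a field is named. Stabilisers are scheme-theoretic, and *reductive* means smooth with reductive identity component.

Fix a smooth affine $k$-group $G$, a smooth connected unipotent normal $k$-subgroup $Z$ that is central in $G^\circ$, and a $G$-fixed $k$-rational form $\mu\in\mathfrak z^*$. Put
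$$A=\{y\in\mathfrak g^*: y|_{\mathfrak z}=\mu\}.$$
A form $y\in A$ is *of reductive type* if $G_y/Z$ is reductive. It is *canonical* if, in addition, it vanishes on the Lie algebra of a maximal torus of $G_y$.

### Known results

Suppose that $k=\bar k$, that $p=0$, and that $Z$ is the unipotent radical of the centre of $G^\circ$. Assume that $A$ contains a form of reductive type. Duflo, Khalgui and Torasso [DKT, Théorèmes 3.5.1, 3.6.1, 3.6.2] proved the following.

- The canonical forms in $A$, which they call forms of reductive and unipotent type, make up one orbit $G^\circ a$.
- The orbits of reductive type in $A$ correspond bijectively to the coadjoint orbits of reductive type of $G_a/Z$.
- The algebras $\mathfrak g_a$ obtained for different $\mu$ are conjugate.

They do not require $\mu$ to be fixed, but replacing $G$ by $G_\mu$ reduces to this case.

Their proof rests on Duflo's set-theoretic parametrisation of all coadjoint orbits [D, Ch. I]. Moreau and Yakimova [MY, §2] gave another proof for $Z=1$, and used the fact that the slice map at $a$ is étale at its base point. See [Y] for recent applications. These arguments use Levi decompositions and complete reducibility, both of which fail in positive characteristic.

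For $p>0$, the case of reductive $G$ is treated in [KW] and [ST]. Premet and Skryabin [PS, §4] studied representations of restricted Lie algebras having a form with toral stabiliser. The introduction of [DKT] explicitly leaves aside both positive characteristic and non-algebraic Lie algebras. I know of no later extension of the classification to either case.

### New results

**Theorem A.** *Let $p\neq2$, and suppose that $A$ contains a form of reductive type.*

1. *The canonical forms in $A$ make up one $G^\circ$-orbit, which has a $k$-point $a$. Put $R=G_a/Z$.*
2. *Let $\Omega$ be the set of $y\in A$ such that $\overline{Gy}$ contains a form of reductive type. Then $\Omega$ is open and affine, so its complement is a hypersurface or is empty. The orbits of reductive type are exactly the closed orbits of $\Omega$.*
3. *There is an affine $k$-subspace $S\subset\Omega$ through $a$ such that $s\mapsto(s-a)|_{\mathfrak g_a}$ is an isomorphism $S\to\mathfrak r^*$. Its inverse $\sigma$ induces a bijection $\mathfrak r^*/R\to\Omega/G$ that preserves closure relations, codimension and reductive type.*
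4. *For every $\lambda\in\mathfrak r^*$, the groups $G_{\sigma(\lambda)}/Z$ and $R_\lambda$ are extensions of the same group scheme by finite étale $p$-groups of the same order (trivial if $p=0$). If they are reductive, they have isomorphic identity components and the same number of components.*
5. *If $p=0$ or $\mu=0$, one can choose $S$ so that $\sigma$ induces an isomorphism of $k$-stacks*
$$[\mathfrak r^*/R]\simeq[\Omega/(G/Z)].$$
*If $p=0$, one can take $S$ to be $G_a$-stable, and then $G\times^{G_a}S\to\Omega$ is an isomorphism.*

There is no "good prime" hypothesis, and $G$ need not have a Levi subgroup or lift to characteristic zero. To my knowledge, the affineness in (2) and the isomorphisms in (5) are new even for $p=0$. I do not prove (5) when $p>0$ and $\mu\ne0$.

**Theorem B.** *Let $k=\bar k$, $p\ne2$, and let $G$ be connected. The set of $\mu$ for which $A$ contains a form of reductive type is open. The groups $R^\circ$ attached to these $\mu$ are all isomorphic. However, for every odd $p$ there is a group $G$ for which the algebras $\mathfrak g_a$ are not all conjugate.*

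**Theorem C.** *For $p=2$ there is a connected group of dimension 7 that, with $Z=1$, has forms of reductive type but no canonical form.*

Finally, let $\mathfrak q$ be any finite-dimensional Lie algebra over $k=\bar k$ of characteristic zero, and let $\Gamma$ be its algebraic adjoint group. As in [DKT], a form $\xi$ is of reductive type if $\mathfrak q_\xi$ acts semisimply on $\mathfrak q$. A subscript $\mu$ denotes the forms that restrict to $\mu$ on the centre of $\mathfrak q$.

**Theorem D.** *Suppose that $\mathfrak q^*_\mu$ contains a form of reductive type. Then it contains such a form $a$ for which the $\Gamma$-orbits of reductive type in $\mathfrak q^*_\mu$ correspond bijectively to the $\Gamma_a$-orbits of reductive type in $(\mathfrak q_a)^*_\mu$. Corresponding orbits have conjugate stabiliser subalgebras.*

The repeated restriction to unipotent radicals in §3 is Duflo's version of Mackey's method. Passing to the centraliser of a torus is taken from [DKT] and [MY]. The new ingredients are a substitute for the Levi decomposition (Lemma 2), control of the finite $p$-groups that appear (§4), and a contraction argument (§5).

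## 2. Two lemmas

In §§2–6 we assume $p\neq2$.

Write $\omega_y(X,X')=y([X,X'])$. Its radical is $\mathfrak g_y$, and $\mathfrak g\cdot y=\mathfrak g_y^\perp$. For a torus $T$, write $\mathfrak g=\mathfrak g^T\oplus\mathfrak g^+$, where $\mathfrak g^+$ is the sum of the nonzero weight spaces. We identify $(\mathfrak g^T)^*$ with the space of $T$-fixed forms. For such a form $y$, the two summands are $\omega_y$-orthogonal.

Most of the first lemma is in [KW] and [ST]. We include a proof for completeness.

**Lemma 1.** *Let $L$ be reductive, with maximal torus $T$.*

(a) *An $L^\circ$-stable subspace of $\mathfrak l$ consisting of nilpotent elements is zero.*

(b) *The Lie algebras of the maximal tori span $\mathfrak l$.*

(c) *The set $L^\circ\mathfrak t^*$ is dense in $\mathfrak l^*$, and every orbit closure meets $\mathfrak t^*$.*

(d) *For $\lambda\in\mathfrak l^*$, the following are equivalent: $L\lambda$ is closed; $L\lambda$ meets $\mathfrak t^*$; $L_\lambda$ is reductive.*

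*Proof.* Choose standard root vectors with $[e_\alpha,e_{-\alpha}]=h_\alpha$. Then $[h_\alpha,e_\alpha]=2e_\alpha\neq0$.

(a) Such a subspace is a $T$-stable ideal that meets $\mathfrak t$ trivially. If it contained $e_\alpha$, it would contain $h_\alpha\neq0$.

(b) The span is $L$-stable and contains $\mathfrak t$, so it contains each $[h_\alpha,e_\alpha]$.

(c) For $\lambda\in\mathfrak t^*$ we have
$$\mathfrak l_\lambda=\mathfrak t\oplus\bigoplus_{\lambda(h_\alpha)=0}\mathfrak l_\alpha .$$
Call $\lambda$ *regular* if all $\lambda(h_\alpha)\ne0$. At a regular $\lambda$, the map $L^\circ\times\mathfrak t^*\to\mathfrak l^*$ has surjective differential. This proves density. By semicontinuity it also gives $\dim\mathfrak l_\lambda\ge\dim T$ for every $\lambda\in\mathfrak l^*$.

Let $B\supset T$ be a Borel subgroup, and let $V\subset\mathfrak l^*$ be the sum of the zero and positive weight spaces. Since $V$ is $B$-stable, $L^\circ V$ is closed, and so equals $\mathfrak l^*$. A regular dominant cocharacter contracts $V$ onto $\mathfrak t^*$.

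(d) A closed orbit meets $\mathfrak t^*$ by (c). Let $\lambda\in\mathfrak t^*$. Then $B\lambda$ is an orbit of a unipotent group, hence closed, and so $L\lambda$ is closed.

For a root homomorphism $x_\alpha$, the coefficient of $c^j$ in $x_\alpha(c)\lambda$ has weight $j\alpha$. Therefore $x_\alpha(c)\lambda=\lambda+c\,e_\alpha\cdot\lambda$. It follows that $L_\lambda$ contains $T$ and the root groups with $\lambda(h_\alpha)=0$, so it is smooth. The argument of (a), applied inside $\mathfrak l_\lambda$, shows that its unipotent radical is trivial.

Conversely, let $L_\lambda$ be reductive, with maximal torus $T'$. Put $M=Z_{L^\circ}(T')$. The stabiliser of $\lambda|_{\mathfrak m}$ in $\mathfrak m$ is $(\mathfrak l_\lambda)^{T'}=\mathfrak t'$. The dimension bound for $M$ shows that $T'$ is a maximal torus of $L$. Thus $L\lambda$ meets $\mathfrak t^*$. ∎

**Lemma 2.** *Let $P$ be a smooth affine $k$-group with unipotent radical $U$, and let $\nu\in\mathfrak u^*$ be $P$-fixed and $k$-rational. Then $\nu$ has a unique extension $\eta\in\mathfrak p^*$ that vanishes on the Lie algebra of every torus. This extension is $P$-fixed and $k$-rational.*

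*Proof.* Put $L=P/U$. Maximal tori of $P$ map isomorphically onto those of $L$. By Lemma 1(b), their Lie algebras together with $\mathfrak u$ span $\mathfrak p$. This gives uniqueness, which implies invariance and rationality.

For existence, fix a maximal torus $T$. Since $\mathfrak p^T=\mathfrak t\oplus\mathfrak u^T$, there is a unique $T$-fixed extension $\eta$ of $\nu$ with $\eta|_{\mathfrak t}=0$. It is fixed by $N_P(T)$. By conjugacy of maximal tori, it suffices to show that $P^\circ$ fixes $\eta$.

Let $T'$ be any torus and let $X\in\mathfrak t'$. For $x\in U$, put
$$f(x)=(x^{-1}\eta-\eta)(X)=\nu(\operatorname{Ad}(x)X-X).$$
Since $\nu$ is invariant, $f:U\to\mathbb G_a$ is a homomorphism that is invariant under conjugation by $T'$. So $f$ vanishes on $[T',U]$. It also vanishes on $Z_U(T')$. These two subgroups generate $U$, so $f=0$. Thus $x^{-1}\eta-\eta$ vanishes on a spanning set of $\mathfrak p$, and $U$ fixes $\eta$.

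Hence $L$ acts on the affine space $\eta+\mathfrak l^*$. As in Lemma 1, weights force $x_\alpha(c)\eta=\eta+c\,e_\alpha\cdot\eta$. The form $\omega_\eta$ descends to $\mathfrak l$, and $e_\alpha\cdot\eta=0$ if and only if $\omega_\eta(e_\alpha,e_{-\alpha})=0$.

An element of $N_P(T)$ lifting the standard representative of the reflection sends $(e_\alpha,e_{-\alpha})$ to $(-e_{-\alpha},-e_\alpha)$. It preserves $\omega_\eta$, so $2\omega_\eta(e_\alpha,e_{-\alpha})=0$. Thus every root group fixes $\eta$, and hence so does $P^\circ$. ∎

## 3. Reduction to a reductive group

A *datum* is a triple $(P,\mathfrak n,Y)$, defined over $k$, with the following properties.

- $P\supset Z$ is a smooth subgroup of $G$.
- $\mathfrak n\supset\mathfrak z$ is a $P$-stable subspace of $\operatorname{Lie}N$, for some smooth connected unipotent subgroup $N\subset G$ normalised by $P$.
- $Y\subset A$ is a $P$-stable coset of $\mathfrak n^\perp$, and $G\times^PY\to A$ is an open immersion.

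The open immersion and its differential give, for all $y\in Y$,
$$G_y\subset P,\qquad \mathfrak g_y\cap\mathfrak n=\mathfrak z,\qquad \mathfrak p=\{X\in\mathfrak g:X\cdot y\in\mathfrak n^\perp\}.\tag{1}$$
They also give $\dim\mathfrak g/\mathfrak p=\dim\mathfrak n/\mathfrak z$. Since $A$ is irreducible, $G=G^\circ P$.

Write $U$ for the unipotent radical of $P$, and put $L=P/U$. The datum is *terminal* if $\mathfrak u\subset\mathfrak n$.

**Proposition 3.** *If $A$ contains a form of reductive type, there is a terminal datum such that $GY$ contains every such form.*

*Proof.* Start with $(G,\mathfrak z,A)$. Suppose that $(P,\mathfrak n,Y)$ is not terminal and that $GY$ contains all forms of reductive type. Put $\mathfrak n'=\mathfrak n+\mathfrak u\subset\operatorname{Lie}(NU)$. Let $Y_0$ be the affine space of restrictions to $\mathfrak n'$ of elements of $Y$.

Let $\xi\in Y$ be of reductive type. The space $\mathfrak g_\xi\cap\mathfrak n'$ is $G_\xi$-stable and consists of nilpotent elements. By Lemma 1(a), it equals $\mathfrak z$. Hence $\mathfrak g\cdot\xi$ restricts onto $(\mathfrak n'/\mathfrak z)^*$. By (1), $\mathfrak p\cdot\xi$ restricts onto $(\mathfrak n'/\mathfrak n)^*$, which is the tangent space of $Y_0$.

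So the orbit map $P\to Y_0$ at $\xi|_{\mathfrak n'}$ is smooth. Its image $O$ is the unique open $P^\circ$-orbit in $Y_0$. In particular, $O$ is independent of $\xi$ and is defined over $k$. It has a $k$-point $\nu$, by density if $k$ is infinite and by Lang's theorem if $k$ is finite.

The group $P'=P_\nu$ is smooth. Let $Y'\subset Y$ be the fibre over $\nu$. The inverse image of $O$ in $Y$ is $P\times^{P'}Y'$. Hence $(P',\mathfrak n',Y')$ is a datum, and $GY'$ contains all forms of reductive type. Since $\dim\mathfrak n$ increases, the process stops. ∎

**Proposition 4.** *For any terminal datum there is a surjective $P$-equivariant affine map $\pi:Y\to\mathfrak l^*$, defined over $k$, with the following properties.*

(a) *The fibres of $\pi$ are the $U$-orbits. If $S\subset Y$ is an affine subspace mapping isomorphically onto $\mathfrak l^*$, then the action map $\varphi:(U/Z)\times S\to Y$ is étale and surjective.*

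(b) *For $y\in Y$, the group $F_y=U_y/Z$ is a finite étale $p$-group, trivial if $p=0$, and there is an exact sequence*
$$1\to F_y\to G_y/Z\to L_{\pi(y)}\to1 .$$

(c) *The form $y$ is of reductive type if and only if $L_{\pi(y)}$ is reductive. In that case, maximal tori of $G_y$ are maximal in $P$, and $y$ is canonical if and only if $\pi(y)=0$.*

*Proof.* Lemma 1(a) gives $\mathfrak p\cap\mathfrak n=\mathfrak u$. All elements of $Y$ have the same restriction to $\mathfrak u$, and it is $P$-fixed. Let $\eta$ be its extension from Lemma 2, and put
$$\pi(y)=y|_{\mathfrak p}-\eta.$$
This map is equivariant, and it is surjective because $\mathfrak p\cap\mathfrak n=\mathfrak u$.

The fibres of $\pi$ are $U$-stable cosets of $(\mathfrak p+\mathfrak n)^\perp$. Their dimension is
$$\dim\mathfrak g/\mathfrak p-\dim\mathfrak n/\mathfrak u=\dim\mathfrak u/\mathfrak z.$$
By (1), $\mathfrak u_y=\mathfrak z$ for every $y\in Y$. So every orbit map from $U/Z$ to a fibre is étale. Each fibre is irreducible, and is therefore a single orbit. This proves (a), and shows that $F_y$ is finite étale and unipotent.

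The scheme-theoretic inverse image of $L_{\pi(y)}$ in $P$ acts on the fibre $U/U_y$, so it equals $U\cdot P_y$. Since $P_y=G_y$, we obtain (b).

The first assertion of (c) follows from (b). Let $y$ be of reductive type, and let $T$ be a maximal torus of $G_y$. By (b) and Lemma 1(d), $T$ maps isomorphically onto a maximal torus of $L$. The form $\pi(y)$ is $T$-fixed and agrees with $y$ on $\mathfrak t$. So it vanishes if and only if $y|_{\mathfrak t}=0$. ∎

*Remark.* The construction in Proposition 3 also works if $\mathfrak g_\xi/\mathfrak z$ consists of semisimple elements for some $\xi\in A$. Conversely, any form lying over a regular element of $\mathfrak t^*$ has this property. So for $Z=1$, the hypothesis of Theorem A is equivalent to the toral-stabiliser condition of [PS].

## 4. The finite groups have constant order

In characteristic $p$, an étale map such as $\varphi$ need not be finite: consider $(x,\lambda)\mapsto(x+\lambda x^p,\lambda)$. We show that this does not happen here.

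Work over $\bar k$. Fix a terminal datum, a point $a\in\pi^{-1}(0)$, and a maximal torus $T$ of $G_a$. Put $H=Z_{G^\circ}(T)$. This group is smooth and connected, and $\mathfrak h=\mathfrak g^T$.

**Lemma 5.** *There is a linear map $\lambda\mapsto\tilde\lambda$ from $\mathfrak t^*$ to the span of the differentials of characters of $H$, such that $\tilde\lambda|_{\mathfrak t}=\lambda$.*

*Proof.* We have $\mathfrak h_a=(\mathfrak g_a)^T=\mathfrak t\oplus\mathfrak z$. Hence $H_a$ is smooth, with identity component $TZ$, which is central in $H$. By dimension, the orbit $Ha\simeq H/H_a$ is open in the affine space
$$\{y\in\mathfrak h^*:y|_{\mathfrak t}=0,\ y|_{\mathfrak z}=\mu\}.\tag{2}$$
In particular, $\operatorname{Pic}(H/H_a)=0$.

Let $\chi$ be a character of $H_a$. The associated line bundle is trivial, so there is a unit $f$ on $H$ with $f(1)=1$ and $f(xx')=f(x)\chi(x')$ for $x'\in H_a$. By Rosenlicht's theorem, a unit on a connected group with $f(1)=1$ is a character. Thus every character of $H_a$ extends to $H$.

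The centre of $H_a(\bar k)$ has finite index, so its commutator subgroup $C$ is finite by Schur's theorem. The smooth commutative group $H_a/ZC$ is the product of a diagonalisable group and a unipotent group. Since $\operatorname{Lie}(ZC)=\mathfrak z$, the space $\mathfrak t$ embeds in the Lie algebra of the diagonalisable factor. So the differentials of characters of $H_a$ restrict to a spanning set of $\mathfrak t^*$. ∎

Any linear combination $\tilde\lambda$ of differentials of characters is $H$-fixed. It vanishes on $[\mathfrak h,\mathfrak h]$ and on the nilpotent elements of $\mathfrak h$. Viewed as a $T$-fixed form on $\mathfrak g$, it therefore vanishes on $\mathfrak n$. Writing $\lambda=\tilde\lambda|_{\mathfrak t}$, we get
$$a+\tilde\lambda\in Y,\qquad \pi(a+\tilde\lambda)=\lambda\in\mathfrak t^*\subset\mathfrak l^*.\tag{3}$$

**Proposition 6.** *The order $|F_y|$ is independent of $y\in Y$, and $\varphi$ is finite.*

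*Proof.* Let $y\in Y$ be $T$-fixed, and let $x\in U_y$. The map $t\mapsto txt^{-1}x^{-1}$ sends $T$ into $U_y^\circ=Z$. Since $Z$ is central in $G^\circ$, this map is a homomorphism, and hence trivial. So $U_y\subset H$. Since $H$ fixes $\tilde\lambda$, it follows that
$$U_{a+\tilde\lambda}=U_a\qquad(\lambda\in\mathfrak t^*).$$

The number $|F_y|$ is $P$-invariant, so it defines an $L$-invariant function $d$ on $\mathfrak l^*$. By (3) and the equality just proved, $d=|F_a|$ on $L\mathfrak t^*$.

Also, $|F_y|$ is the cardinality of $\varphi^{-1}(y)$. For a separated étale morphism of finite type, the cardinality of the geometric fibres is lower semicontinuous, and the morphism is finite if this cardinality is constant [EGA, IV, 18.2.8–9].

So the set $\{d>|F_a|\}$ is open. It misses the dense set $L\mathfrak t^*$, and is therefore empty. The set $\{d<|F_a|\}$ is closed, $L$-stable and disjoint from $\mathfrak t^*$. It is empty by Lemma 1(c). ∎

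## 5. Proof of Theorem A

Use the terminal datum constructed in Proposition 3.

**Part 1.** By Proposition 4, the set of canonical forms is $G\cdot\pi^{-1}(0)$. The fibre $\pi^{-1}(0)$ is an affine space over $k$ and a single $U$-orbit. Choose a $k$-point $a$ in it. Then $P=UG_a$ and $G=G^\circ P$, so $Ga=G^\circ a$.

**Parts 2 and 3.** The $G$-orbits in the open set $GY\simeq G\times^PY$ correspond to the $P$-orbits in $Y$. By Proposition 4(a), these correspond to the $L$-orbits in $\mathfrak l^*$. Both correspondences preserve closure relations and codimension.

By Lemma 1(d) and Proposition 4(c), the closed orbits of $GY$ are its orbits of reductive type. Every orbit closure in $GY$ contains one. Since $GY$ is open, $G$-stable and contains all forms of reductive type, we get $GY=\Omega$.

The map $R\to L$ is étale and surjective. It identifies $\mathfrak r$ with $\mathfrak l$, and $\pi(y)$ with $(y-a)|_{\mathfrak g_a}$. So any affine $k$-subspace $S\subset Y$ through $a$ that maps isomorphically onto $\mathfrak l^*$ satisfies part 3.

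It remains to prove affineness. By Proposition 6, the map
$$(G/Z)\times S\longrightarrow G\times^UY$$
is finite and surjective. By Chevalley's theorem [EGA, II, 6.7.1], the variety $G\times^UY$ is affine. It is an $L$-torsor over $\Omega$, and $L$ is reductive. Hence $\Omega$ is its affine quotient.

**Part 4.** The two groups are extensions of $L_\lambda$ by $F_{\sigma(\lambda)}$ and by $F_a$. These have the same order by Proposition 6. A finite étale normal subgroup of a connected reductive group is central, so it has no nontrivial unipotent element. In the reductive case, both identity components therefore map isomorphically onto $L_\lambda^\circ$. The assertion about components follows.

**Part 5 for $p=0$.** By complete reducibility, choose $S$ to be $R$-stable. The groups $F_y$ are trivial, so $\varphi$ is an isomorphism and $P/Z=(U/Z)\rtimes R$. Thus $Y\simeq P\times^{G_a}S$, and $\Omega\simeq G\times^{G_a}S$. This gives both assertions.

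**Part 5 for $\mu=0$.** Replacing $G$ by $G/Z$, assume $Z=1$. If $a=0$, then $G=R$ and there is nothing to prove. So let $a\ne0$.

*Step 1: a contracting action.* Let $K$ be the reduced stabiliser of the line through $a$. It acts on this line through a character $\chi$. Nonzero multiples of $a$ are canonical, so $\chi$ is surjective by part 1. Its reduced kernel is $R$, so $K$ is reductive.

Choose a cocharacter of the central torus of $K^\circ$ that pairs positively with $\chi$. Sum its finitely many conjugates under $K$ and the Galois group. This gives a central cocharacter $\gamma$ of $K$, defined over $k$, with
$$\gamma(c)a=c^ea,\qquad e>0.$$

In Proposition 3, each new group is the stabiliser of a restriction of $a$, and this stabiliser does not change when $a$ is rescaled. By induction, $K$ normalises all the groups and subspaces in that construction. In particular, $\gamma$ normalises $P$, $U$ and $\mathfrak n$. It acts trivially on $L$, because it centralises $R$.

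So there is a $k$-subspace $M\subset\mathfrak n^\perp$, fixed pointwise by $\gamma$, that maps isomorphically onto $\mathfrak l^*$. Put $S=a+M$, and define
$$c*y=c^e\gamma(c)^{-1}y,\qquad c*g=\gamma(c)^{-1}g\gamma(c).$$
Then $c*(a+m)=a+c^em$, and $(c*g)(c*y)=c*(gy)$.

*Step 2: the groupoid on $S$.* By Proposition 4(a), the map $G\times S\to\Omega$ is smooth and surjective. So $[\Omega/G]$ is presented by the groupoid
$$E=\{(g,s)\in G\times S:gs\in S\}\rightrightarrows S.$$
Since $\Omega\simeq G\times^PY$, we have $E\subset P\times S$ as schemes.

Consider the resulting map $E\to L\times S$. Its pullback along $P\times S\to L\times S$ is
$$\{(x,g,s)\in U\times P\times S:xgs\in S\}\longrightarrow P\times S.$$
This is also the pullback of $\varphi$ along the action map $P\times S\to Y$. By Proposition 6 and descent, $E\to L\times S$ is finite étale. In particular, $E$ is affine and reduced.

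*Step 3: contraction.* The action $*$ grades $k[E]$. This algebra is a finite module over the nonnegatively graded algebra $k[L\times S]$, so its degrees are bounded below. Homogeneous elements of negative degree are therefore nilpotent, and hence zero.

The part of $E$ lying over $L\times\{a\}$ is $R$, on which $*$ acts trivially. Its ideal is generated in positive degree. It follows that $k[E]_0=k[R]$. We obtain a morphism over $L$,
$$\ell:E\to R,\qquad \ell(g,s)=\lim_{c\to0}\gamma(c)^{-1}g\gamma(c).$$

The map $(\ell,\mathrm{pr}_S):E\to R\times S$ is a morphism of finite étale covers of $L\times S$. It is an isomorphism over $L\times\{a\}$, which meets every connected component. Hence it is an isomorphism.

Taking limits respects products, and $\pi(gs)=\ell(g,s)\pi(s)$. So this isomorphism identifies $E$ with the action groupoid of $R$ on $\mathfrak r^*$. ∎

**Corollary 7.** *In the situation of Theorem A, let $T$ be a maximal $k$-torus of $R$, and put $W=N_R(T)/Z_R(T)$.*

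(a) *We have $\bar k[\Omega]^G\simeq\bar k[\mathfrak t^*]^W$, and the orbits of reductive type are parametrised by $\mathfrak t^*/W$.*

(b) *If $k=\mathbb F_q$, exactly $q^{\dim T}$ orbits of reductive type are Frobenius-stable.*

*Proof.* We have $\bar k[\Omega]^G=\bar k[Y]^P=\bar k[\mathfrak r^*]^R$. For a connected reductive group with $p\ne2$, restriction identifies the coadjoint invariants with the Weyl group invariants on $\mathfrak t^*$ [ST, Theorem 1.1]. Taking invariants under $R/R^\circ$ gives the isomorphism in (a). The parametrisation follows because the affine quotient of $\mathfrak r^*$ classifies closed orbits.

The number of Frobenius-stable $W$-orbits in $\mathfrak t^*$ is
$$\frac1{|W|}\sum_{w\in W}\#\{\lambda:\mathrm{Fr}\,\lambda=w\lambda\}.$$
By Lang's theorem, each summand equals $q^{\dim T}$. ∎

## 6. Proof of Theorem B

Here $k=\bar k$ and $G$ is connected.

**Lemma 8.** *Let $y\in A$ be of reductive type, let $T$ be a maximal torus of $G_y$, and put $H=Z_G(T)$. Let $b\in A\cap\mathfrak h^*$ satisfy $b|_{\mathfrak t}=0$ and $\mathfrak h_b=\mathfrak t\oplus\mathfrak z$. Then $b$ is canonical, and $T$ is a maximal torus of $G_b$.*

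*Proof.* By Proposition 4(c), the maximal tori of the stabilisers of all forms of reductive type in $A$ are conjugate. So $T$ is a maximal torus of $G_a$ for some canonical $a$. Both $a$ and $b$ have open $H$-orbits in the affine space (2). Hence they are $H$-conjugate. ∎

**Openness and isomorphism.** Fix a canonical form $a$ for one value of $\mu$. Take $T$, $H$ and $\lambda\mapsto\tilde\lambda$ as in §4. For $y\in\mathfrak h^*$, let $\Delta(y)$ be the determinant of $\omega_y|_{\mathfrak g^+}$ in a fixed basis. Put
$$\mathcal C=\{b\in\mathfrak h^*:\ b|_{\mathfrak t}=0,\ \ \mathfrak h_b=\mathfrak t\oplus\mathfrak z,\ \ \Delta(b+\tilde\lambda)\neq0\text{ for some }\lambda\}.$$
This is an open subset of $(\mathfrak h/\mathfrak t)^*$, and it contains $a$ by (3).

Let $b\in\mathcal C$. Since $\tilde\lambda$ vanishes on $[\mathfrak h,\mathfrak h]$, we have $\mathfrak g_{b+\tilde\lambda}=\mathfrak t\oplus\mathfrak z$ for some $\lambda$. The stabiliser of this form contains $TZ$, so it is smooth with identity component $TZ$. By Lemma 8, applied with $\mu=b|_{\mathfrak z}$, the form $b$ is canonical and $T$ is a maximal torus of $G_b$.

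The image of $\mathcal C$ in $\mathfrak z^*$ is open, which proves the openness assertion. Any two such images meet. It therefore suffices to show that the root datum of $G_b^\circ/Z$ is constant on $\mathcal C$.

Let $n(b)=\dim(\mathfrak g_b\cap\mathfrak g^+)$ be the number of roots of this group, and let $\lambda$ be regular for it. By (3) and Proposition 4(b), the polynomial $s\mapsto\Delta(b+s\tilde\lambda)$ has no zero with $s\ne0$.

The form $\omega_{\tilde\lambda}$ is nondegenerate on the radical $\mathfrak g_b\cap\mathfrak g^+$ of $\omega_b|_{\mathfrak g^+}$, because it pairs $e_\alpha$ and $e_{-\alpha}$ to $\lambda(h_\alpha)$. So the polynomial vanishes to order exactly $n(b)$ at $s=0$. Consequently, $\lambda\mapsto\Delta(b+\tilde\lambda)$ is a nonzero homogeneous polynomial of degree $n(b)$.

The sets $\{b\in\mathcal C:n(b)=j\}$ are thus open and disjoint. Since $\mathcal C$ is irreducible, $n$ is constant. Each weight multiplicity of $\mathfrak g_b\cap\mathfrak g^+$ is upper semicontinuous in $b$, so each is constant. Hence the set of roots is constant.

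Finally, $N_G(T)$ acts on the character lattice of $T$ through a finite group. The root reflections are orthogonal for any inner product invariant under this group. So the roots determine the coroots, and the root datum is constant.

**Failure of conjugacy.** Let $p$ be odd. Let $I$ be the identity matrix, and put $V=\mathfrak{gl}_p/kI$. Give $N=\mathfrak{gl}_p\times V^*\times\mathbb G_a$ the group law
$$(x,f,s)(x',f',s')=(x+x',\,f+f',\,s+s'+f(x')).$$
Put $G=\mathrm{SL}_p\ltimes N$, with $\mathrm{SL}_p$ acting by conjugation, and put $Z=kI\times0\times\mathbb G_a$.

Suppose that $\mu$ is nonzero on the last factor. Then $N/Z$ acts simply transitively on the extensions of $\mu$ to $\operatorname{Lie}N$. The stabiliser $P$ of one extension satisfies $P/Z\simeq\mathrm{SL}_p$, and it defines a terminal datum with $\mathfrak n=\operatorname{Lie}N$. By Proposition 4, canonical forms exist and $R\simeq\mathrm{SL}_p$.

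If $\mu(I,0,0)=0$, a multiple of the coordinate $s$ is canonical, with stabiliser $\mathrm{SL}_p\times Z$. If $\mu(I,0,0)\neq0$, no element of $A$ is fixed by $\mathfrak{sl}_p$, because $I\in[\mathfrak{sl}_p,\mathfrak{gl}_p]$. In that case no stabiliser contains a conjugate of $\mathfrak{sl}_p$. ∎

## 7. Proof of Theorem C

Let $p=2$ and $V=k^2$. Give $N=V\times\mathbb G_a$ the group law
$$(v,s)(w,t)=(v+w,\ s+t+\det(v,w)).$$
This group is commutative. Put $G=\mathrm{GL}_2\ltimes N$, where $g(v,s)=(gv,\det(g)s)$.

Write a form as $\xi=(\eta,f,c)\in\mathfrak{gl}_2^*\oplus V^*\oplus k$. Conjugating $1+\varepsilon X$ shows that $(v,s)$ fixes $f$ and $c$, and adds to $\eta$ the form
$$X\longmapsto f(Xv)+c\,\bigl(s\operatorname{tr}X+\det(v,Xv)\bigr).$$

If $c=0$, then $G_\xi$ contains the normal subgroup $0\times\mathbb G_a$, so it is not reductive.

If $c\neq0$ and $f\neq0$, then $G_\xi$ is unipotent. The dimension of $\mathfrak g_\xi$ is odd, because $\omega_\xi$ is alternating and $\dim\mathfrak g=7$. So again $G_\xi$ is not reductive.

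Up to conjugacy, there remains the case $f=0$, $c=1$. Here $0\times\mathbb G_a$ acts simply transitively on the fibres of $\mathfrak{gl}_2^*\to\mathfrak{sl}_2^*$. So $G_\xi$ is isomorphic to the stabiliser of $\eta_0=\eta|_{\mathfrak{sl}_2}$ in $\mathrm{SL}_2\ltimes V$.

In coordinates dual to the basis $I,E_{12},E_{21}$, a vector $v$ translates $\eta_0$ by $(0,v_2^2,v_1^2)$. The orbits are therefore the planes $\eta_0(I)=\kappa$. Each stabiliser has dimension 3 and maps bijectively on points onto $\mathrm{SL}_2$.

The Lie algebra of the stabiliser is $V\oplus\operatorname{rad}\omega_{\eta_0}$. Since $[E_{12},E_{21}]=I$, it has dimension 3 if $\kappa\ne0$ and dimension 5 if $\kappa=0$. Thus $\xi$ is of reductive type exactly when $\kappa\neq0$.

In that case, choose the representative with $\eta_0(E_{12})=\eta_0(E_{21})=0$. The diagonal torus of $\mathrm{SL}_2$ is a maximal torus of its stabiliser. Its Lie algebra is $kI$, and $\xi(I)=\kappa\ne0$. So no form is canonical. ∎

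## 8. Proof of Theorem D

By Ado's theorem, embed $\mathfrak q$ in $\mathfrak{gl}_n$ so that its centre acts nilpotently. Let $G$ be its connected algebraic hull. By a theorem of Chevalley, $[\mathfrak g,\mathfrak g]=[\mathfrak q,\mathfrak q]$. The image of $G$ in $\mathrm{GL}(\mathfrak q)$ is $\Gamma$. Let $Z$ be the unipotent radical of the centre of $G$. The centre of $\mathfrak q$ is then $\mathfrak q\cap\mathfrak z$.

The group $G$ itself may have no form of reductive type (see the last section of [DKT]). We first construct a subgroup that does.

**Step 1: an auxiliary algebraic group.** Let $\xi\in\mathfrak q_\mu^*$ be of reductive type. Put $\mathfrak s=[\mathfrak q_\xi,\mathfrak q_\xi]$, and choose a Cartan subalgebra $\mathfrak j$ of the reductive algebra $\mathfrak q_\xi$.

The nilpotent part of each element of $\mathfrak j$ centralises $\mathfrak q$, so it lies in $\mathfrak z$. Let $T$ be the smallest torus whose Lie algebra contains the semisimple parts of the elements of $\mathfrak j$. Then $\mathfrak j\subset\mathfrak t\oplus\mathfrak z$, and $T$ and $\mathfrak j$ have the same fixed vectors in $\mathfrak q$ and in $\mathfrak q^*$.

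Extend $\xi$ to $\hat\xi\in\mathfrak g^*$. The module $\mathfrak g/\mathfrak q$ is trivial, so by complete reducibility $T$ and $\mathfrak s$ fix $\hat\xi$. Put
$$\mathfrak c=\mathfrak q_\xi+\mathfrak t+\mathfrak z=\mathfrak s+\mathfrak t+\mathfrak z\subset\mathfrak g_{\hat\xi}.$$
This is the Lie algebra of a connected algebraic group that is reductive modulo $Z$ and has maximal torus $T$. The form $\omega=\omega_{\hat\xi}$ is nondegenerate on $(\mathfrak q+\mathfrak c)/\mathfrak c$. Let $2m$ be the dimension of this space.

The ideal $\mathfrak d=[\mathfrak g,\mathfrak g]+\mathfrak c\subset\mathfrak q+\mathfrak c$ is algebraic. The quotient $\mathfrak g/\mathfrak d$ is the Lie algebra of a commutative group, so it has a basis whose elements span algebraic lines.

Contracting $\wedge^m\omega$ with a basis of $\mathfrak d/\mathfrak c$ gives a nonzero alternating form on $\mathfrak g/\mathfrak d$. It is nonzero on some subset of the chosen basis. Let $\mathfrak g'$ be the inverse image in $\mathfrak g$ of the span of that subset.

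Then $\mathfrak g'=\operatorname{Lie}G'$ for a connected algebraic group $G'$, and $\omega$ is nondegenerate on $\mathfrak g'/\mathfrak c$. So $\hat\xi|_{\mathfrak g'}$ is of reductive type for $(G',Z)$, with stabiliser algebra $\mathfrak c$. Note also that $\mathfrak q^+=\mathfrak g^+=(\mathfrak g')^+$.

**Step 2: the form $a$.** For $\lambda\in\mathfrak t^*$, let $\Lambda\in\mathfrak t$ be the element for which $\tilde\lambda=\operatorname{tr}(\Lambda\,\cdot)\in\mathfrak g^*$ restricts to $\lambda$. This form is $T$-fixed. On $\mathfrak g^T$ it is a combination of differentials of characters of $H=Z_G(T)$, namely the determinants on the weight spaces of $k^n$.

Put $\hat a=\hat\xi-\tilde\lambda_0$, where $\lambda_0=\hat\xi|_{\mathfrak t}$. By Lemma 8, the form $b=\hat a|_{\mathfrak g'}$ is canonical for $G'$. Write $\mathfrak g'_b=\mathfrak r\oplus\mathfrak z$, where $\mathfrak r$ is algebraic reductive with Cartan subalgebra $\mathfrak t$.

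The stabiliser of $b+\tilde\lambda$ in $\mathfrak g'$ contains $\mathfrak z$ and the centraliser $\mathfrak r_\lambda$ of $\Lambda$ in $\mathfrak r$. By (3) and Proposition 4(b), it has the same dimension as $\mathfrak r_\lambda\oplus\mathfrak z$. So the two are equal.

Put $y_\lambda=(\hat a+\tilde\lambda)|_{\mathfrak q}$ and $a=y_0$. The form $\omega_{y_\lambda}$ agrees with $\omega_\xi$ on $\mathfrak q^T$, and with $\omega_{b+\tilde\lambda}$ on $\mathfrak q^+$. Hence
$$\mathfrak q_{y_\lambda}=\mathfrak j\oplus\bigoplus_{\lambda(h_\alpha)=0}\mathfrak r_\alpha .\tag{4}$$
This subalgebra lies between $[\mathfrak r_\lambda,\mathfrak r_\lambda]$ and $\mathfrak r_\lambda\oplus\mathfrak z$, so it acts semisimply on $\mathfrak q$. Thus every $y_\lambda$ is of reductive type.

By (4), $\mathfrak q_{y_\lambda}$ is also the stabiliser of $y_\lambda|_{\mathfrak q_a}$ in $\mathfrak q_a$. Since $\mathfrak j/(\mathfrak q\cap\mathfrak z)$ embeds in $\mathfrak t$, the restrictions $y_\lambda|_{\mathfrak j}$ exhaust $\mathfrak j^*_\mu$.

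**Step 3: the bijection.** Consider the forms in $\mathfrak q^*_\mu$ whose stabiliser is exactly $\mathfrak j$. They form an open subset of the $T$-fixed forms, and it is nonempty by (4). At such a form $y$, the form $\omega_y$ is nondegenerate on $\mathfrak q^+$. So their $G$-translates are dense in $\mathfrak q^*_\mu$. The same argument applies to every initial choice of $\xi$ and $\mathfrak j$. Hence all the algebras $\mathfrak j$ so obtained are conjugate.

Let $X\subset\mathfrak q^*_\mu$ be the set of forms of reductive type whose stabiliser has $\mathfrak j$ as a Cartan subalgebra. Every orbit of reductive type meets $X$. By conjugacy of Cartan subalgebras in the stabilisers, it meets $X$ in a single $N_G(\mathfrak j)$-orbit.

The group $H$ fixes $\mathfrak j$ pointwise. For $y\in X$ we have $\mathfrak q^T\cdot y=(\mathfrak q^T/\mathfrak j)^*$. So $Hy$ is the open orbit in the affine space of $T$-fixed forms that agree with $y$ on $\mathfrak j$. Together with Step 2, this shows that restriction is a bijection $X/H\to\mathfrak j^*_\mu$. The orbits of reductive type are therefore parametrised by $\mathfrak j^*_\mu/N_G(\mathfrak j)$.

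The group $N_G(\mathfrak j)$ normalises $T$ and centralises $Z$. Since $\hat a|_{\mathfrak t}=0$, it fixes $a|_{\mathfrak j}$. So it preserves $Ha$, and
$$N_G(\mathfrak j)=H\cdot N_{G_a}(\mathfrak j).$$
The parameter set is thus $\mathfrak j_\mu^*/N_{G_a}(\mathfrak j)$. Since $\mathfrak q_a$ is reductive with Cartan subalgebra $\mathfrak j$, this is also the set of $G_a$-orbits of reductive type in $(\mathfrak q_a)^*_\mu$.

The resulting bijection sends the orbit of $y_\lambda$ to the orbit of $y_\lambda|_{\mathfrak q_a}$. By Step 2, these two forms have the same stabiliser subalgebra. ∎
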